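\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\RN}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\Test}{\mathcal{C}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dto}{\xrightarrow{\mathrm{d}}}

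\title{Universality of the collision measures\\ of two-dimensional random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finitely many i.i.d.\ random walks on $\ZN^2$ and, for each pair of them, the measure recording where and when they meet.
Nakajima and Noda found the scaling limit of this measure for two walks with mean zero and finite variance.
We show that no moment assumption is needed.
Whenever genuinely two-dimensional walks collide infinitely often, the measures of all the pairs converge jointly, after an explicit normalization, to independent copies of one universal random measure with Gaussian atom locations.
Their joint exponential moments converge throughout the subcritical range.
The key step uses the stability of the Brunn--Minkowski inequality to show that every such walk is asymptotically Gaussian outside a set of times carrying only finitely many collisions.
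We also characterize the lattice walks that obey the multivariate Erd\H{o}s--Taylor theorem, and obtain the log-normal limit of subcritical directed polymers with a space--time dependent temperature.
\end{abstract}

\section{Introduction}

A collision of two random walks is a time at which they occupy the same site.
Besides their intrinsic interest, collisions govern the moments of directed polymers: the $h$-th moment of the partition function is an exponential moment of the pairwise collisions of $h$ independent walks.
When the strength of the disorder varies in space and time, one needs to know where and when these collisions occur, and not only how many there are.

In two dimensions, the study of the number of collisions begins with Erd\H{o}s and Taylor~\cite{ET}.
Their theorem implies that the number of collisions of two simple random walks up to time $N$, divided by $\pi^{-1}\log N$, is asymptotically exponential with mean one.
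Darling and Kac~\cite{DK} obtained exponential limits for occupation times of Markov processes with a slowly varying Green function.
For $h$ simple random walks, Lygkonis and Zygouras~\cite{LZ} proved that the $\binom h2$ collision counts are asymptotically independent and that their joint moment generating function converges; see~\cite{GS} for an earlier quenched result.
Cosco and Zeitouni~\cite{CZ} and Liu~\cite{Liu} studied this generating function for simple random walks when $h$ grows with $N$.

Collision measures, which retain the sites and the times, were studied by Nguyen~\cite{Ng} for simple random walks on $\ZN$.
Nakajima and Noda~\cite{NN} recently treated two irreducible walks on $\ZN^2$ with mean zero and finite variance.
They proved that the collision measure has a logarithmic scaling limit, whose atoms form a Poisson process and have Gaussian spatial locations.
Their proof combines a cluster expansion with the local central limit theorem.

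In this paper, we remove all moment assumptions from the theorem of Nakajima and Noda, and we extend it to the joint law of any fixed number of walks.
The remaining hypothesis, that the walks collide infinitely often, is plainly necessary.
It does not place the walk in any domain of attraction, and it allows the jumps to have no finite logarithmic moment (Example~\ref{exm:heavy}).
Nevertheless, the limit is always the same, including its Gaussian spatial part.

We now give the precise statements.
Let $S$ be a random walk on $\ZN^2$ started from the origin.
We call it \emph{non-degenerate} if its jump distribution is not supported on an affine line.
Fix $h\geq2$, let $S^1,\dots,S^h$ be independent copies of $S$, and let $\Pairs$ be the set of pairs $\alpha=\{i,j\}$ with $1\le i<j\le h$.
For such a pair, set
\[
 \chi^\alpha_n\coloneqq\ind_{\{S^i_n=S^j_n\}},\qquad S^\alpha_n\coloneqq S^i_n,\qquad L^\alpha_n\coloneqq\sum_{k=1}^n\chi^\alpha_k .
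\]
We measure time by the expected number of collisions:
\[
 u_n\coloneqq P(S^1_n=S^2_n),\qquad G_n\coloneqq\sum_{k=0}^n u_k .
\]
Two copies collide infinitely often almost surely if and only if $G_n\to\infty$.
Given maps $T_n\colon\ZN^2\to\RN^2$, the scaled collision measure of the pair $\alpha$ is
\begin{equation}\label{eq:Pi}
 \Pi^\alpha_N\coloneqq\frac1{G_N}\sum_{n=1}^\infty\chi^\alpha_n\,\delta_{(T_n(S^\alpha_n),\,G_n/G_N)} .
\end{equation}

Let $\nu$ be the centered Gaussian law on $\RN^2$ with covariance matrix $I/2$.
Let $\{(t_i,x_i,w_i)\}_i$ be a Poisson point process on $(0,\infty)\times\RN^2\times(0,\infty)$ with intensity $t^{-2}e^{-w/t}\,dt\,\nu(dx)\,dw$, and put
\begin{equation}\label{eq:limit}
 \Pi_*\coloneqq\sum_i w_i\,\delta_{(x_i,t_i)} .
\end{equation}
Up to a linear change of the units of space and mass, this is the measure found in~\cite{NN}.
We write $\Test$ for the class of bounded Borel functions $f(x,t)$ on $\RN^2\times[0,\infty)$ that vanish for all large $t$ and are continuous at $\nu\otimes dt$-almost every point.

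\begin{thm}\label{thm:main}
Suppose that $S$ is non-degenerate and that $G_n\to\infty$.
Then there are invertible affine maps $T_n$, depending only on the jump distribution, such that, for every $h\ge2$,
\[
 (\Pi^\alpha_N)_{\alpha\in\Pairs}\dto(\Pi^\alpha_*)_{\alpha\in\Pairs}\qquad\text{as }N\to\infty
\]
in the vague topology, where the $\Pi^\alpha_*$ are independent copies of $\Pi_*$.
Moreover, $(\Pi_N^\alpha(f_\alpha))_\alpha\dto(\Pi_*^\alpha(f_\alpha))_\alpha$ for all $f_\alpha\in\Test$.
\end{thm}

The maps $T_n$ are defined explicitly in Section~\ref{sec:maps}.
For a centered walk with covariance matrix $\Gamma$, one may instead take $T_n(x)=(n\Gamma)^{-1/2}x$, and the case $h=2$ then gives \cite[Theorems~1.1 and~1.2]{NN}; see Example~\ref{exm:classical}.

The convergence extends to exponential moments, up to the threshold at which those of the limit become infinite.

\begin{thm}\label{thm:exp}
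In the setting of Theorem~\ref{thm:main}, let $f_\alpha\in\Test$ satisfy $\sup_{x,t}tf_\alpha(x,t)<1$ for every $\alpha$.
Then
\[
 \lim_{N\to\infty}E\Bigl[\exp\sum_{\alpha}\Pi^\alpha_N(f_\alpha)\Bigr]
 =\exp\Bigl(\sum_\alpha\int_0^\infty\!\!\int\frac{f_\alpha(x,t)}{1-tf_\alpha(x,t)}\,\nu(dx)\,dt\Bigr).
\]
If instead $tf_\alpha(x,t)>1$ on a set of positive $\nu\otimes dt$-measure for some $\alpha$, then the expectation tends to infinity.
\end{thm}

The number of walks is fixed throughout, and we do not treat the boundary case $\sup tf_\alpha=1$.
The appearance of the Gaussian law in the absence of moments is explained by the following result.

\begin{thm}\label{thm:gauss}
Suppose that $S$ is non-degenerate and that $G_n\to\infty$.
Then there are invertible affine maps $T_n$ and a set $\Bad\subseteq\NN$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\sum_{n\in\Bad}\sup_xP(S_n=x)<\infty$. In particular, almost surely only finitely many collisions occur at times in $\Bad$.
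\item As $n\to\infty$ outside $\Bad$, the law of $T_n(S_n)$ converges to the standard Gaussian law, and the law of $T_n(S^1_n)$ given $S^1_n=S^2_n$ converges to $\nu$.
\item If $n\to\infty$ outside $\Bad$, $k\geq n$ and $k/n\to1$, then $T_k(S_k)-T_n(S_n)\to0$ in probability.
\end{enumerate}
\end{thm}

The rest of our argument works in any dimension.
Applied without spatial information, it determines the exact range of validity of the theorem of Lygkonis and Zygouras.

\begin{thm}\label{thm:ET}
For an arbitrary random walk on $\ZN^d$, $d\geq1$, and any $h\geq2$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G_n\to\infty$ and $G_{2n}/G_n\to1$.
\item $(L^\alpha_N/G_N)_{\alpha\in\Pairs}$ converges in distribution to a family of independent exponential variables with mean one.
\end{enumerate}
In this case, $E[\exp(\sum_\alpha\beta_\alpha L^\alpha_N/G_N)]\to\prod_\alpha(1-\beta_\alpha)^{-1}$ whenever all $\beta_\alpha<1$.
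\end{thm}

Our last result is an application to inhomogeneous directed polymers, a direction suggested in~\cite{NN}.
Let $\eta(n,x)$, $(n,x)\in\NN\times\ZN^2$, be i.i.d.\ standard Gaussian variables, with expectation $\EE$.
Given a bounded continuous function $\hat\beta$ on $\RN^2\times[0,1]$, set
\[
 \beta_N(n,x)\coloneqq\frac{\hat\beta(T_n(x),G_n/G_N)}{\sqrt{G_N}},\qquad
 Z_N\coloneqq E\Bigl[\exp\sum_{n=1}^N\Bigl(\beta_N(n,S_n)\eta(n,S_n)-\tfrac12\beta_N(n,S_n)^2\Bigr)\Bigr].
\]

\begin{cor}\label{cor:polymer}
In the setting of Theorem~\ref{thm:main}, suppose that $\sup_{x,t}t\hat\beta(x,t)^2<1$.
Then $Z_N$ converges to $\exp(\sigma\mathcal N-\sigma^2/2)$ in distribution and in all positive integer moments, where $\mathcal N$ is standard Gaussian and
\[
 \sigma^2\coloneqq\int_0^1\!\!\int\frac{\hat\beta(x,t)^2}{1-t\hat\beta(x,t)^2}\,\nu(dx)\,dt .
\]
\end{cor}

For constant $\hat\beta$ and walks satisfying a local limit theorem, the convergence in distribution is due to Caravenna, Sun and Zygouras~\cite{CSZ}.

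There are two main difficulties.
The first is to obtain Gaussian behavior from recurrence alone.
Let $\varphi$ be the characteristic function of a jump, and let $V(r)$ be the area of the set $\{1-|\varphi|^2\le r^2\}$ in the Fourier torus.
By subadditivity, $4^jV(2^{-j})$ is eventually non-increasing, so it has finite total variation.
Recurrence, on the other hand, means that it is not summable.
Hence $V(2r)/V(r)$ is close to $4$ at nearly all the scales that produce collisions.
This is a case of near equality in the Brunn--Minkowski inequality, so the sublevel sets are nearly convex.
The resulting compactness allows us to show that they are nearly ellipses.

The second difficulty is to prove asymptotic independence when no local limit theorem holds at all times.
We keep the cluster picture of~\cite{NN}, in which the site and the time can be frozen within each cluster, but we do not expand the Laplace transform.
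Instead, we cut time into blocks of equal $G$-length.
A variance identity shows that each block forgets the past, and a two-point estimate shows that two different pairs rarely both contribute to the same block.

Section~\ref{sec:prelim} sets up the general framework and proves these two estimates.
Theorem~\ref{thm:gauss} is proved in Section~\ref{sec:gauss}.
Section~\ref{sec:number} concerns moments of the number of collisions, and Section~\ref{sec:laplace} establishes the convergence of the joint Laplace transforms.
The remaining results are deduced in Section~\ref{sec:proofs}.

\medskip
\textbf{Notation and conventions.}
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item We write $p_n(x)\coloneqq P(S_n=x)$, and $\Fil_n$ for the $\sigma$-field generated by the $h$ walks up to time $n$. The symbol $E_{\mathbf x}$ refers to walks started from $\mathbf x=(x^1,\dots,x^h)$.
\item The integral of $f$ against a measure $\mu$ is denoted by $\mu(f)$, and Lebesgue measure by $\vol$. The closed unit disc is $\DD$, and $\TT\coloneqq[-\pi,\pi]^d$.
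\item We write $a\lesssim b$ if $a\le Cb$ for a constant $C$. In Section~\ref{sec:gauss}, $C$ depends only on the jump distribution. In Section~\ref{sec:laplace}, it depends only on $h$ and the test functions.
\end{enumerate}

\section{Preliminary results}\label{sec:prelim}

In this section, we formulate the hypotheses used in Sections~\ref{sec:number} and~\ref{sec:laplace} and derive the basic estimates.
Here $S$ is a random walk on $\ZN^d$.

\subsection{The general setting}

\begin{assum}\label{assum}
There are maps $T_n\colon\ZN^d\to\RN^d$, a probability measure $\nu$ on $\RN^d$ and a set $\Bad\subseteq\NN$ such that the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $G_n\to\infty$ and $G_{2n}/G_n\to1$.
\item $\sum_{n\in\Bad}\|p_n\|_\infty<\infty$.
\item The law $\nu_n$ of $T_n(S^1_n)$ given $S^1_n=S^2_n$ converges weakly to $\nu$ as $n\to\infty$ outside $\Bad$.
\item $T_k(S_k)-T_n(S_n)\to0$ in probability whenever $n\to\infty$ outside $\Bad$, $k\ge n$ and $k/n\to1$.
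\end{enumerate}
\end{assum}

Under this assumption, we define $\Pi_N^\alpha$, $\Pi_*$ and $\Test$ as in the introduction, using the given $T_n$ and $\nu$.
Since $u_n\le\|p_n\|_\infty$, conditions (A1)--(A3) imply that, for every bounded continuous $g$,
\begin{equation}\label{eq:cesaro}
 \sum_{n=1}^Mu_n|\nu_n(g)-\nu(g)|=o(G_M).
\end{equation}

\subsection{Bounds on collision probabilities}

Let $\varphi(\theta)\coloneqq E[e^{i\theta\cdot S_1}]$, and set
\[
 q_n\coloneqq(2\pi)^{-d}\int_\TT|\varphi(\theta)|^n\,d\theta,\qquad
 \omega_n\coloneqq\max_{0\le k\le n}(k+1)q_k .
\]
The sequence $(q_n)_{n\geq0}$ is positive and non-increasing. Fourier inversion gives
\begin{equation}\label{eq:fourier}
 u_n=\|p_n\|_2^2=q_{2n},\qquad \sup_xP(S^1_a-S^2_b=x)\le q_{a+b}\quad(a,b\ge0).
\end{equation}
In particular, $\|p_n\|_\infty\le q_n$ and $\sum_{k=0}^nq_k\le2G_n$.

\begin{lem}\label{lem:slow}
Under \textup{(A1)}, we have $\omega_n=o(G_n)$ and, for each $\varepsilon\in(0,1)$,
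$\max_{k\le n}(G_k-G_{\lfloor\varepsilon k\rfloor})=o(G_n)$.
\end{lem}

\begin{proof}
Monotonicity and (A1) give $G_k-G_{\lfloor\varepsilon k\rfloor}=o(G_k)$.
With $l=\lfloor k/2\rfloor$, we have $q_k\le u_l$ and $lu_l\le2(G_l-G_{\lfloor l/2\rfloor})$, so $(k+1)q_k=o(G_k)$.
As $G_n$ increases to infinity, both estimates pass to the maxima.
\end{proof}

Treating $l\le v$ and $l>v$ separately, we see that any weight $w$ with values in $[0,1]$ satisfies
\begin{equation}\label{eq:shift}
 \sum_{l=0}^Mq_{2l+v}\,w(l)\le\omega_M+\sum_{l=v+1}^Mu_l\,w(l),\qquad 0\le v\le M.
\end{equation}
Sums of this form arise whenever the colliding pair changes, as the next lemma shows.

\begin{lem}\label{lem:switch}
Let $\alpha=\{i,i'\}$ be a pair, with its elements listed in either order, and let $0\le m\le n\le k$.
Let $A$ be an event determined by $S^i$ up to time $m$ and by the other walks up to time $n$.
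Then, for any starting configuration,
\[
 E_{\mathbf x}[\ind_A\,\chi^\alpha_k]\le q_{2(k-n)+(n-m)}\,E_{\mathbf x}[\ind_A].
\]
\end{lem}

\begin{proof}
Condition on $S^i$ up to time $m$ and on the other walks up to time $n$.
A collision at time $k$ then prescribes the value of $(S^i_k-S^i_m)-(S^{i'}_k-S^{i'}_n)$.
This variable is independent of the conditioning, so \eqref{eq:fourier} applies.
\end{proof}

\subsection{Loss of memory}

The following estimate takes the place of the local central limit theorem in our decoupling argument.
It holds for every random walk.

\begin{lem}\label{lem:memory}
Let $0\le m<M$, and let $g_n\colon\ZN^d\to[-1,1]$ be arbitrary functions.
Then
\[
 \sum_{n=m+1}^ME\Bigl|E[g_n(S^\alpha_n)\chi^\alpha_n\mid\Fil_m]-E[g_n(S^\alpha_n)\chi^\alpha_n]\Bigr|
 \le2\omega_M+2\sqrt{\omega_MG_M}.
\]
\end{lem}

\begin{proof}
The $n$-th term is at most $2u_n$, so the terms with $n\le2m$ contribute at most $2mu_m\le2\omega_M$.
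Let $n>2m$, take $\alpha=\{1,2\}$, and set $\pi_i\coloneqq p_{n-m}(\cdot-S^i_m)$ for $i=1,2$.
The quantity inside the absolute value equals $\sum_xg_n(x)(\pi_1\pi_2-p_n^2)(x)$, and
\[
 \|\pi_1\pi_2-p_n^2\|_1\le\|\pi_1-p_n\|_2\|\pi_2\|_2+\|p_n\|_2\|\pi_2-p_n\|_2 .
\]
Since $\|\pi_i\|_2^2=u_{n-m}$ and $E[\pi_i]=p_n$, we have the variance identity
\[
 E\|\pi_i-p_n\|_2^2=u_{n-m}-u_n .
\]
Thus the $n$-th term is at most $2\sqrt{u_{n-m}(u_{n-m}-u_n)}$.
By telescoping, $\sum_{n=2m+1}^M(u_{n-m}-u_n)\le mu_m\le\omega_M$.
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Gaussian behavior of the collision sites}\label{sec:gauss}

This section is devoted to the proof of Theorem~\ref{thm:gauss}, so $d=2$ and $S$ is non-degenerate.
We first define the maps $T_n$ and the set $\Bad$, and then determine the shape of the sublevel sets of $1-|\varphi|^2$ at times outside $\Bad$.

\subsection{The normalizing maps}\label{sec:maps}

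Let $Y\coloneqq S^1_1-S^2_1$.
By non-degeneracy, its support generates a lattice $\Lambda\ZN^2$, where $\Lambda$ is an invertible matrix.
If $x_0$ is a possible jump of $S$, then $\Lambda^{-1}(S_n-nx_0)$ is a random walk on $\ZN^2$.
Its copies have the same collision times as those of $S$, and the assertions of Theorem~\ref{thm:gauss} are unaffected by this affine change.
We therefore assume in this section that the support of $Y$ generates $\ZN^2$.

Define, for $\theta\in\RN^2$,
\[
 \rho(\theta)\coloneqq\sqrt{1-|\varphi(\theta)|^2}=\sqrt{E[1-\cos(\theta\cdot Y)]}=2^{-1/2}\|1-e^{i\theta\cdot Y}\|_{L^2(P)} .
\]
This function is continuous and even, and the last expression shows that it is subadditive.
It has no zero in $\TT\setminus\{0\}$, and $Y$ has two linearly independent atoms.
Hence there is $c>0$ such that $\rho(\theta)\ge c|\theta|$ on $\TT$.
It follows that $u_n\lesssim1/n$, and so
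\begin{equation}\label{eq:auto}
 G_{2n}-G_n\lesssim1 .
\end{equation}

For $r>0$, let
\[
 \Omega(r)\coloneqq\{\theta\in\TT\mid\rho(\theta)\le r\},\qquad V(r)\coloneqq\vol\Omega(r).
\]
The set $\Omega(r)$ is a compact symmetric neighborhood of the origin contained in $(r/c)\DD$, so $0<V(r)\lesssim r^2$.
By subadditivity, $\Omega(r)+\Omega(r')\subseteq\Omega(r+r')$ if $r+r'\le c$.
In particular,
\begin{equation}\label{eq:dilate}
 k\,\Omega(r)\subseteq\Omega(kr),\qquad V(kr)\ge k^2V(r)\qquad(k\in\NN,\ kr\le c).
\end{equation}

The \emph{inertia matrix} of a bounded set $F\subseteq\RN^2$ of positive area is $(\vol F)^{-1}\int_F\theta\theta^\top d\theta$.
That of $\DD$ is $I/4$.
Let $A_n$ be the unique upper triangular matrix with positive diagonal entries such that $A_n^\top A_n/4$ is the inertia matrix of $\Omega(n^{-1/2})$.
Let $b_n\in\RN^2$ be a vector of medians of the two coordinates of $A_nS_n$.
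We set
\[
 T_n(x)\coloneqq A_nx-b_n .
\]

\subsection{The exceptional times}

\begin{lem}\label{lem:bad}
There is a set $\Bad\subseteq\NN$ with $\sum_{n\in\Bad}q_n<\infty$ such that, as $n\to\infty$ outside $\Bad$ and with $r=n^{-1/2}$,
\begin{gather}
 \frac{V(sr)}{V(r)}\to s^2\qquad\text{for every }s>0,\label{eq:volume}\\
 \lim_{R\to\infty}\limsup_{n}\frac1{V(r)}\int_{\TT\setminus\Omega(Rr)}|\varphi(\theta)|^n\,d\theta=0.\label{eq:tail}
\end{gather}
\end{lem}

\begin{proof}
Fix $j_0\in\NN$ with $2^{-j_0}\le c$.
Put $v_j\coloneqq4^jV(2^{-j})$ for $j\ge j_0$, and $v_j\coloneqq v_{j_0}$ for integers $j<j_0$.
By \eqref{eq:dilate}, $(v_j)_{j\in\ZN}$ is non-increasing.
Also, $V(2^{-j})\lesssim4^{-j}v_j$ for all $j\in\ZN$.
For $j\geq0$, set
\[
 \Delta_j\coloneqq\sum_{a=1}^\infty2^{-a}(v_{j-a}-v_{j+a}).
\]
Telescoping in $j$ gives $\sum_j\Delta_j\le\sum_a2^{-a}\,2a\,v_{j_0}<\infty$.
We can thus choose positive numbers $\varepsilon_j\to0$ with $\sum_j\Delta_j/\varepsilon_j<\infty$.
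Call $j$ \emph{bad} if $\Delta_j>\varepsilon_jv_j$, and let $\Bad$ be the union of the sets $[4^j,4^{j+1})\cap\NN$ over the bad $j$.
By construction,
\begin{equation}\label{eq:badsum}
 \sum_{j\text{ bad}}(v_j+\Delta_j)<\infty .
\end{equation}

Let $4^j\le n<4^{j+1}$.
We use $|\varphi|^n\le e^{-n\rho^2/2}$ and $v_{j-a}\le v_j+2^a\Delta_j$.
Decomposing into the shells $\Omega(2^{a-j})\setminus\Omega(2^{a-1-j})$, we obtain, for every integer $a_0\ge0$,
\begin{equation}\label{eq:shell}
 \int_{\TT\setminus\Omega(2^{a_0-j})}|\varphi|^n
 \le\sum_{a>a_0}V(2^{a-j})e^{-4^a/8}
 \lesssim4^{-j}(v_j+\Delta_j)\sum_{a>a_0}8^ae^{-4^a/8}.
\end{equation}
Taking $a_0=0$ and adding $V(2^{-j})$ shows that $q_n\lesssim4^{-j}(v_j+\Delta_j)$.
Together with \eqref{eq:badsum}, this proves $\sum_{n\in\Bad}q_n<\infty$.

Now let $j\to\infty$ through values that are not bad.
Then $\Delta_j=o(v_j)$, and so $v_{j\pm a}/v_j\to1$ for each fixed $a$.
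Since $V(r)\ge4^{-j-1}v_{j+1}$ for large $j$, \eqref{eq:tail} follows from \eqref{eq:shell}.
Next, let $s$ range over a compact subset of $(0,\infty)$.
Fix a large $a$, and put $k\coloneqq\lfloor2^as\rfloor$ and $l\coloneqq\lfloor2^a/s\rfloor$.
For large $j$, \eqref{eq:dilate} yields
\[
 k^24^{-a}v_{j+a}\le4^jV(s2^{-j})\le l^{-2}4^av_{j-a}.
\]
Letting $j\to\infty$ and then $a\to\infty$, we find that $V(s2^{-j})/V(2^{-j})\to s^2$ locally uniformly in $s$.
As $2^jr\in(1/2,1]$, this implies \eqref{eq:volume}.
\end{proof}

Since $u_n\le q_n$ and $G_n\to\infty$, the complement of $\Bad$ is infinite.
In the rest of this section, all limits in $n$ are taken along this complement, and $r=n^{-1/2}$.

\subsection{The shape of the sublevel sets}

We pass to the normalized variable $\xi$ given by $\theta=A_n^\top\xi$, and set
\[
 \rho_n(\xi)\coloneqq\sqrt n\,\rho(A_n^\top\xi),\qquad F_n(s)\coloneqq(A_n^\top)^{-1}\Omega(sr),\qquad F_n\coloneqq F_n(1).
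\]
Thus $F_n$ has inertia matrix $I/4$, and $F_n(s)=\{\rho_n\le s\}\cap(A_n^\top)^{-1}\TT$.
Since $A_n\to0$, every compact set is contained in $(A_n^\top)^{-1}\TT$ for all large $n$.

\begin{prop}\label{prop:shape}
We have $\rho_n(\xi)\to|\xi|$ locally uniformly, and $\ind_{F_n(s)}\to\ind_{s\DD}$ in $L^1(\RN^2)$ for every $s>0$.
Moreover, the sets $F_n$ are uniformly bounded.
\end{prop}

We use the following consequence of Figalli and Jerison \cite[Theorem~1.2]{FJ}; in this qualitative form, it also follows from the work of Christ~\cite{Ch}.
For compact sets $K_n\subseteq\RN^2$ of positive area,
\begin{equation}\label{eq:FJ}
 \frac{\vol(K_n+K_n)}{\vol K_n}\to4
 \quad\Longrightarrow\quad
 \frac{\vol(\conv(K_n)\setminus K_n)}{\vol K_n}\to0 .
\end{equation}
It supplies the compactness that we need.

\begin{lem}\label{lem:compact}
There are $c_1,c_2>0$ such that, for all large $n$, we have $F_n\subseteq c_2\DD$ and $\vol F_n\ge c_1^2$.
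Moreover, for every $k\in\NN$, we have $\rho_n\le2/k$ on $(c_1/k)\DD$ for all large $n$.
\end{lem}

\begin{proof}
For large $n$, we have $2F_n\subseteq F_n+F_n\subseteq F_n(2)$.
By \eqref{eq:volume} and \eqref{eq:FJ}, the symmetric convex body $C_n\coloneqq\conv(F_n)$ satisfies $\vol(C_n\setminus F_n)=o(\vol C_n)$.
John's theorem provides a matrix $M_n$ with $\DD\subseteq M_nC_n\subseteq\sqrt2\,\DD$.
The set $M_nF_n$ lies in $\sqrt2\,\DD$ and covers $\DD$ up to an area $o(1)$.
Hence the eigenvalues of its inertia matrix $M_nM_n^\top/4$ stay bounded away from zero and infinity.
Consequently $c_1\DD\subseteq C_n\subseteq c_2\DD$ for some $c_1,c_2>0$, which proves the first assertion.

Fix $k$, and let $D_n\coloneqq kF_n(1/k)$.
By \eqref{eq:dilate} and \eqref{eq:volume}, $D_n\subseteq C_n$ and, for large $n$, $\vol(C_n\setminus D_n)<\frac18\vol C_n$.
Take $x\in C_n$.
The set $(x+C_n)/2$ is contained in $C_n$, has area $\frac14\vol C_n$, and is invariant under $y\mapsto x-y$.
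More than half of it lies in $D_n$, so there is $y$ with $y\in D_n$ and $x-y\in D_n$.
It follows that $\rho_n(x/k)\le\rho_n(y/k)+\rho_n((x-y)/k)\le2/k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
Since $|\rho_n(\xi)-\rho_n(\xi')|\le\rho_n(\xi-\xi')$ and $\rho_n(0)=0$, Lemma~\ref{lem:compact} allows us to apply the Arzel\`a--Ascoli theorem.
Thus every subsequence has a further subsequence along which $\rho_n\to\rho_*$ locally uniformly and $\vol F_n\to a\in(0,\infty)$.
We work along such a subsequence and identify the limit.

By \eqref{eq:volume}, $\vol F_n(s)\to as^2$.
For an integer $k\ge s$, \eqref{eq:dilate} gives
\[
 \vol\bigl(F_n(s)\setminus kc_2\DD\bigr)\le\vol F_n(k)-k^2\vol F_n\to0 ,
\]
so no area escapes to infinity.
Fatou's lemma, used in both directions, yields
$\vol\{\rho_*<s\}\le as^2\le\vol\{\rho_*\le s\}$ for all $s>0$.
Hence both areas equal $as^2$, and
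\begin{equation}\label{eq:L1}
 \ind_{F_n(s)}\to\ind_{\{\rho_*\le s\}}\qquad\text{in }L^1(\RN^2).
\end{equation}

Subadditivity gives $\{\xi\mid\rho_*(\xi)\le s\}\subseteq\{\xi\mid\rho_*(2\xi)\le2s\}$, and both sets have area $as^2$.
Since this holds for all rational $s>0$, we have $\rho_*(2\xi)=2\rho_*(\xi)$ almost everywhere, and then everywhere by continuity.
Now consider
\begin{align*}
 Q_n(\xi,\xi')&\coloneqq2\rho_n(\xi)^2+2\rho_n(\xi')^2-\rho_n(\xi+\xi')^2-\rho_n(\xi-\xi')^2\\
 &=2nE\bigl[(1-\cos(\xi\cdot A_nY))(1-\cos(\xi'\cdot A_nY))\bigr].
\end{align*}
We have just shown that $Q_n(\xi,\xi)=4\rho_n(\xi)^2-\rho_n(2\xi)^2\to0$.
By the Cauchy--Schwarz inequality, $Q_n(\xi,\xi')\to0$ for all $\xi,\xi'$.
Thus the continuous function $\rho_*^2$ obeys the parallelogram law, and is therefore a quadratic form.
It is positive definite because its sublevel sets have finite area.

Finally, by \eqref{eq:L1} and the inclusion $F_n\subseteq c_2\DD$, the ellipse $\{\rho_*\le1\}$ has inertia matrix $I/4$.
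So it is $\DD$, and $\rho_*(\xi)=|\xi|$.
The limit does not depend on the subsequence, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Part (i) follows from Lemma~\ref{lem:bad}, the bounds $u_n\le\|p_n\|_\infty\le q_n$, and the Borel--Cantelli lemma.
Below we use the symmetrization inequality $P(|Z-m|\ge x)\le2P(|Z-Z'|\ge x)$, where $m$ is a median of a real variable $Z$ and $Z'$ is an independent copy of $Z$.

We turn to (ii).
By Proposition~\ref{prop:shape}, the characteristic function of $T_n(S^1_n)-T_n(S^2_n)$ satisfies
\[
 |\varphi(A_n^\top\xi)|^{2n}=\bigl(1-\rho_n(\xi)^2/n\bigr)^n\to e^{-|\xi|^2}.
\]
The coordinates of $T_n(S_n)$ have median zero, so this sequence is tight.
If $Z$ is a subsequential limit, then $Z-Z'$ is Gaussian with covariance $2I$.
Cram\'er's decomposition theorem, applied to each linear functional, shows that $Z$ is Gaussian with covariance $I$.
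Its coordinates have median zero, so it is centered.
This proves the first statement of (ii).

Let $\gamma$ be the standard Gaussian density on $\RN^2$.
By Fourier inversion,
\[
 \frac{p_n(x)}{\det A_n}=\frac1{(2\pi)^2}\int_{(A_n^\top)^{-1}\TT}e^{-i\xi\cdot T_n(x)}\,E\bigl[e^{i\xi\cdot T_n(S_n)}\bigr]\,d\xi .
\]
We have $\det A_n=V(r)/\vol F_n\sim V(r)/\pi$.
Hence \eqref{eq:tail} shows that the integral outside $F_n(R)$ is negligible, uniformly in $x$, as $n\to\infty$ and then $R\to\infty$.
On $F_n(R)$, we use $\ind_{F_n(R)}\to\ind_{R\DD}$ in $L^1$ and the convergence of the characteristic function.
This gives the local limit theorem
\[
 \sup_{x\in\ZN^2}\Bigl|\frac{p_n(x)}{\det A_n}-\gamma(T_n(x))\Bigr|\to0 .
\]
We now argue as in \cite[Proposition~3.1]{NN}.
For bounded continuous $g$,
\[
 \frac1{\det A_n}\sum_xg(T_n(x))\,p_n(x)^2=E\bigl[(g\gamma)(T_n(S_n))\bigr]+o(1)\to\int g\gamma^2 .
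\]
Dividing by the same relation for $g=1$ proves the second statement of (ii), because $\nu$ has density proportional to $\gamma^2$.

It remains to prove (iii).
Let $U\coloneqq A_kA_n^{-1}$.
The set $F_n(\sqrt{n/k})=(A_n^\top)^{-1}\Omega(k^{-1/2})$ has inertia matrix $U^\top U/4$.
For any $s<1$, it eventually lies between $F_n(s)$ and $F_n$, so Proposition~\ref{prop:shape} gives $U^\top U\to I$.
As $U$ is upper triangular with positive diagonal entries, $U\to I$.
Furthermore, $|\varphi(A_n^\top\xi)|^{2(k-n)}\to1$ for every $\xi$.
By symmetrization, $A_n(S_k-S_n)$ differs from a deterministic vector by a term tending to zero in probability.
Since
\[
 T_k(S_k)=U\,T_n(S_n)+UA_n(S_k-S_n)+Ub_n-b_k ,
\]
there are deterministic $y_n\in\RN^2$ such that $T_k(S_k)-T_n(S_n)-y_n\to0$ in probability.
In particular, $T_k(S_k)-y_n$ is asymptotically standard Gaussian.
Its coordinates have medians given by $-y_n$, which forces $y_n\to0$.
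\end{proof}

\section{Moments of the number of collisions}\label{sec:number}

In this section, we assume only (A1).
The main result is the following bound, which will give the uniform integrability needed for Theorem~\ref{thm:exp}.

\begin{prop}\label{prop:exp}
For every $h\ge2$ and $\beta\in(0,1)$,
\[
 \limsup_{M\to\infty}\ \sup_{\mathbf x}E_{\mathbf x}\Bigl[\exp\Bigl(\frac\beta{G_M}\sum_{\alpha\in\Pairs}L^\alpha_M\Bigr)\Bigr]<\infty .
\]
\end{prop}

The idea of grouping collisions into runs of the same pair, and of gaining from a walk that was idle during the previous run, is taken from the work on simple random walks in~\cite{CZ,LZ}.
We sum the resulting bounds by means of an exponential weight in the clock $G$.

\begin{proof}
Put $z\coloneqq e^{\beta/G_M}-1$, and fix $\beta'\in(\beta,1)$.
For large $M$, we have $zG_M\le\beta'$.
Order $\Pairs$ arbitrarily and $\{1,\dots,M\}\times\Pairs$ lexicographically.
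Expanding $\prod_{n,\alpha}(1+z\chi^\alpha_n)$, we see that the expectation equals
\[
 1+\sum_{k\ge1}z^k\sum_{(n_1,\alpha_1)<\dots<(n_k,\alpha_k)}E_{\mathbf x}\Bigl[\prod_{a=1}^k\chi^{\alpha_a}_{n_a}\Bigr].
\]
Let $n_0\coloneqq0$ and $l_a\coloneqq n_a-n_{a-1}\in\{0,\dots,M\}$.
A \emph{run} is a maximal interval of indices on which $\alpha_a$ is constant.

We remove the factors from last to first.
If $a$ is not the first index of its run, the Markov property produces the factor $u_{l_a}$.
The index $a=1$ produces at most $q_{2l_1}$, by \eqref{eq:fourier}.
Suppose that $a>1$ starts a run and that the previous run starts at $b$.
Choose $i\in\alpha_a\setminus\alpha_{a-1}$.
The first $a-1$ factors involve $S^i$ only up to time $n_{b-1}$, and $n_{a-1}-n_{b-1}\ge l_b$.
Hence Lemma~\ref{lem:switch} produces a factor at most $q_{2l_a+l_b}$.

For each run, summing over its pair, its length and its internal gaps, and including its powers of $z$, gives at most
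\[
 Hz\sum_{k\ge0}(zG_M)^k\le\frac{H}{(1-\beta')G_M},\qquad H\coloneqq\binom h2 .
\]
Let $m$ be the number of runs, let $v_1,\dots,v_m$ be the gaps that precede them, and put $v_0\coloneqq0$.
The expectation is then at most
\begin{equation}\label{eq:runs}
 1+\sum_{m\ge1}\Bigl(\frac{H}{(1-\beta')G_M}\Bigr)^m\sum_{v_1,\dots,v_m=0}^M\ \prod_{j=1}^mq_{2v_j+v_{j-1}} .
\end{equation}

Set $R\coloneqq4H/(1-\beta')$ and $w(v)\coloneqq\exp(-RG_v/G_M)$, so that $e^{-R}\le w\le1$ on $\{0,\dots,M\}$.
We have $u_lw(l)\le\int_{G_{l-1}}^{G_l}e^{-Rs/G_M}\,ds$ for $l\geq1$.
By \eqref{eq:shift} and Lemma~\ref{lem:slow}, for all large $M$ and all $v\le M$,
\[
 \sum_{l=0}^Mq_{2l+v}\,w(l)\le\omega_M+\frac{G_M}R\,w(v)\le\frac{2G_M}R\,w(v).
\]
We insert $1\le e^Rw(v_m)$ into \eqref{eq:runs} and sum successively over $v_m,\dots,v_1$.
The inner sum is at most $e^R(2G_M/R)^m$.
Therefore \eqref{eq:runs} is at most $1+e^R\sum_{m\ge1}2^{-m}$.
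\end{proof}

We also need the classical exponential limit for one pair~\cite{DK}, whose short proof we recall.

\begin{lem}\label{lem:DK}
As $n\to\infty$, we have $E[\exp(-\lambda L^\alpha_n/G_n)]\to(1+\lambda)^{-1}$, locally uniformly in $\lambda\ge0$.
\end{lem}

\begin{proof}
For $k\ge1$, the Markov property gives
\begin{equation}\label{eq:binom}
 E\binom{L^\alpha_n}k=\sum_{\substack{l_1,\dots,l_k\ge1\\ l_1+\dots+l_k\le n}}u_{l_1}\cdots u_{l_k}.
\end{equation}
This lies between $(G_{\lfloor n/k\rfloor}-1)^k$ and $G_n^k$.
By (A1), the $k$-th moment of $L^\alpha_n/G_n$ tends to $k!$, so $L^\alpha_n/G_n$ is asymptotically exponential with mean one.
The convergence of the Laplace transforms is locally uniform by monotonicity in $\lambda$.
\end{proof}

\section{Convergence of the joint Laplace transforms}\label{sec:laplace}

Throughout this section, Assumption~\ref{assum} is in force.
We fix $\kappa>0$ and bounded Lipschitz functions $f_\alpha\colon\RN^d\times[0,\infty)\to[0,\infty)$ that vanish for $t>\kappa$.

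\begin{thm}\label{thm:laplace}
We have
\[
 \lim_{N\to\infty}E\Bigl[\exp\Bigl(-\sum_\alpha\Pi^\alpha_N(f_\alpha)\Bigr)\Bigr]
 =\exp\Bigl(-\sum_\alpha\int_0^\infty\!\!\int\frac{f_\alpha(x,t)}{1+tf_\alpha(x,t)}\,\nu(dx)\,dt\Bigr).
\]
\end{thm}

\subsection{Decomposition into blocks}\label{sec:blocks}

Fix an integer $K\geq\kappa$, and write $\delta\coloneqq\kappa/K$, $G\coloneqq G_N$ and $t_n\coloneqq G_n/G$.
For $N$ so large that $\delta G\geq1$, define $n_0\coloneqq0$ and
\[
 n_j\coloneqq\max\{n\geq0\mid G_n\le j\delta G\},\qquad I_j\coloneqq(n_{j-1},n_j]\cap\NN\qquad(1\le j\le K).
\]
Since $u_n\le1$, we have $\sum_{n\in I_j}u_n=\delta G+O(1)$.
For $n\in I_j$, we have $(j-1)\delta<t_n\le j\delta$, and hence $G_{n_j}-G_n\le\delta G$.
Set
\[
 X^\alpha_n\coloneqq G^{-1}f_\alpha(T_n(S^\alpha_n),t_n)\,\chi^\alpha_n,\qquad
 W^\alpha_j\coloneqq\sum_{n\in I_j}X^\alpha_n,\qquad W_j\coloneqq\sum_\alpha W^\alpha_j .
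\]
Then $\sum_\alpha\Pi^\alpha_N(f_\alpha)=\sum_{j=1}^KW_j$.

For random variables depending on $N$, we write $U\simeq U'$ if $\limsup_{N\to\infty}E|U-U'|\lesssim\delta^2$, with a constant independent of $j$ and $K$.
This relation is preserved by conditional expectation.
We first show that the pairs can be treated separately.

\begin{lem}\label{lem:pairs}
For each $j$, we have $1-e^{-W_j}\simeq\sum_\alpha(1-e^{-W^\alpha_j})$.
\end{lem}

\begin{proof}
By Bonferroni's inequalities, the two sides differ by at most $\sum_{\alpha\ne\alpha'}W^\alpha_jW^{\alpha'}_j$.
For $\alpha\ne\alpha'$ and $n\le k$, Lemma~\ref{lem:switch} with $m=0$ gives $E[\chi^\alpha_n\chi^{\alpha'}_k]\le u_nq_{2(k-n)+n}$.
Using \eqref{eq:shift} and Lemma~\ref{lem:slow}, we obtain
\[
 E[W^\alpha_jW^{\alpha'}_j]\lesssim G^{-2}\sum_{n\in I_j}u_n\bigl(\omega_{n_j}+G_{n_j}-G_n\bigr)\le\delta^2+o(1).\qedhere
\]
\end{proof}

\subsection{The contribution of one pair}

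In this subsection, we fix $\alpha$ and $j$ and drop the index $\alpha$.
Thus $S_n$ is the position of the first walk of the pair, and we write $W$ for $W_j^\alpha$.
Define
\[
 \lambda_n\coloneqq f(T_n(S_n),j\delta),\qquad
 \widehat W\coloneqq\frac1G\sum_{n\in I_j}\lambda_n\chi_n\exp\Bigl(-\frac{\lambda_n}G\sum_{k=n+1}^{n_j}\chi_k\Bigr).
\]
The next lemma freezes the site and the time after each collision.

\begin{lem}\label{lem:freeze}
We have $1-e^{-W}\simeq\widehat W$.
\end{lem}

\begin{proof}
We start from the telescoping identity
\[
 1-e^{-W}=\sum_{n\in I_j}(1-e^{-X_n})\exp\Bigl(-\sum_{k=n+1}^{n_j}X_k\Bigr).
\]
Put $\zeta_{n,k}\coloneqq\min\{|T_k(S_k)-T_n(S_n)|,1\}$.
Since $f$ is bounded and Lipschitz, a term by term comparison gives
\[
 |1-e^{-W}-\widehat W|\lesssim\sum_{n\in I_j}\Bigl(\frac1{G^2}+\frac\delta G\Bigr)\chi_n
 +\frac1{G^2}\sum_{\substack{n,k\in I_j\\ n<k}}(\delta+\zeta_{n,k})\chi_n\chi_k .
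\]
We have $E[\chi_n\chi_k]=u_nu_{k-n}$ and $G_{n_j}\le\kappa G$.
Hence the terms not involving $\zeta_{n,k}$ have total expectation at most $(1+\kappa)\delta^2+o(1)$.

Fix $\varepsilon\in(0,1)$.
By Lemma~\ref{lem:slow}, the terms involving $\zeta_{n,k}$ with $k>(1+\varepsilon)n$ have total expectation at most
\[
 G^{-2}\sum_{n\in I_j}u_n\bigl(G_{n_j}-G_{\lfloor\varepsilon n\rfloor}\bigr)\le\delta^2+o(1).
\]
For the other terms, we condition on the first walk of the pair, which gives
\[
 E[\zeta_{n,k}\chi_n\chi_k]\le\|p_n\|_\infty\|p_{k-n}\|_\infty E[\zeta_{n,k}].
\]
Write $\bar\zeta_n(\varepsilon)\coloneqq\max_{n\le k\le(1+\varepsilon)n}E[\zeta_{n,k}]$, and recall that $\sum_{l\le n_K}\|p_l\|_\infty\le2\kappa G$.
By (A2), the terms with $k\le(1+\varepsilon)n$ have total expectation at most
\[
 \frac{2\kappa}G\sum_{n\le n_K}\|p_n\|_\infty\,\bar\zeta_n(\varepsilon)
 \le4\kappa^2\limsup_{n\to\infty,\ n\notin\Bad}\bar\zeta_n(\varepsilon)+o(1).
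\]
By (A4), the upper limit on the right tends to zero as $\varepsilon\to0$.
This proves the lemma.
\end{proof}

\begin{lem}\label{lem:mean}
Let $g(x)\coloneqq f(x,j\delta)/(1+j\delta f(x,j\delta))$.
Then $E[\widehat W\mid\Fil_{n_{j-1}}]\to\delta\,\nu(g)$ in $L^1$ as $N\to\infty$.
\end{lem}

\begin{proof}
Put $\Psi_N(\lambda,l)\coloneqq E[\exp(-\lambda L_l/G)]$.
Applying the Markov property at time $n$ to the $n$-th term of $\widehat W$, we get
\[
 E[\widehat W\mid\Fil_{n_{j-1}}]=\frac1G\sum_{n\in I_j}E\bigl[\lambda_n\chi_n\Psi_N(\lambda_n,n_j-n)\bigm|\Fil_{n_{j-1}}\bigr].
\]
By Lemma~\ref{lem:slow}, $G_{n_j-n}/G\to j\delta$ uniformly in $n\le n_j/2$.
Lemma~\ref{lem:DK} therefore gives $\Psi_N(\lambda,n_j-n)\to(1+j\delta\lambda)^{-1}$, uniformly in such $n$ and in $\lambda\in[0,\|f\|_\infty]$.
The remaining values of $n$ are negligible, since $\sum_{n_j/2<n\le n_j}u_n=o(G)$.
Thus, up to an error tending to zero in $L^1$, the conditional expectation equals
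\[
 \frac1G\sum_{n\in I_j}E\bigl[g(T_n(S_n))\chi_n\bigm|\Fil_{n_{j-1}}\bigr].
\]
By Lemmas~\ref{lem:memory} and~\ref{lem:slow}, we may remove the conditioning at the cost of another such error.
What is left is $G^{-1}\sum_{n\in I_j}u_n\nu_n(g)$, which tends to $\delta\,\nu(g)$ by \eqref{eq:cesaro}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:laplace}}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
Set
\[
 \Phi(t)\coloneqq\sum_\alpha\int\frac{f_\alpha(x,t)}{1+tf_\alpha(x,t)}\,\nu(dx).
\]
Lemmas~\ref{lem:pairs}--\ref{lem:mean} show that $E[e^{-W_j}\mid\Fil_{n_{j-1}}]\simeq1-\delta\Phi(j\delta)$.
For large $K$, the right-hand side lies in $[0,1]$.
Moreover, $e^{-(W_1+\dots+W_{j-1})}$ is $\Fil_{n_{j-1}}$-measurable and bounded by one.
Conditioning successively for $j=K,\dots,1$, we obtain
\[
 \limsup_{N\to\infty}\Bigl|E\bigl[e^{-(W_1+\dots+W_K)}\bigr]-\prod_{j=1}^K\bigl(1-\delta\Phi(j\delta)\bigr)\Bigr|\lesssim K\delta^2=\kappa\delta .
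\]
The expectation does not depend on $K$.
As $\Phi$ is continuous, the product tends to $\exp(-\int_0^\kappa\Phi(t)\,dt)$ when $K\to\infty$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first establish the two limit theorems in the general setting, and then specialize.

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:exp} and~\ref{thm:ET}}

\begin{thm}\label{thm:general}
Under Assumption~\ref{assum}, the convergence statements of Theorem~\ref{thm:main} and both statements of Theorem~\ref{thm:exp} hold with the given $T_n$ and $\nu$.
\end{thm}

\begin{proof}
The mean measure of $\Pi_*$ is $\nu\otimes dt$.
For $t>0$ and $y\in\RN$,
\begin{equation}\label{eq:campbell}
 \int_0^\infty(e^{wy}-1)\,t^{-2}e^{-w/t}\,dw=
 \begin{cases}y/(1-ty)&\text{if }ty<1,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
By the exponential formula for Poisson processes, the limit in Theorem~\ref{thm:laplace} is thus the joint Laplace functional of independent copies of $\Pi_*$.
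Applying that theorem to non-negative linear combinations of positive and negative parts, we obtain
\begin{equation}\label{eq:joint}
 (\Pi^\alpha_N(f_\alpha))_\alpha\dto(\Pi^\alpha_*(f_\alpha))_\alpha
\end{equation}
for all bounded Lipschitz $f_\alpha$ that vanish for large $t$.

For any function $f$ of this kind, $E[\Pi^\alpha_N(f)]\to(\nu\otimes dt)(f)$.
Indeed, it suffices to replace $t_n$ by $j\delta$ on each block $I_j$, apply \eqref{eq:cesaro}, and let $\delta\to0$.
By the portmanteau theorem, this convergence of means extends to all $f\in\Test$.
Hence, for $f,f'\in\Test$,
\[
 \limsup_{N\to\infty}E|\Pi^\alpha_N(f)-\Pi^\alpha_N(f')|\le\|f-f'\|_{L^1(\nu\otimes dt)},
\]
and the same bound holds for $\Pi_*$.
Compactly supported Lipschitz functions are dense in $L^1(\nu\otimes dt)$, so \eqref{eq:joint} holds for all $f_\alpha\in\Test$.
Joint convergence in the vague topology follows from \cite[Theorem~4.11]{Kal}, which reduces it to convergence in distribution of the integrals of compactly supported continuous functions; we apply this on $\RN^d\times[0,\infty)\times\Pairs$.

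Suppose now that $\sup tf_\alpha<1$ for all $\alpha$.
Choose $\kappa$ such that all $f_\alpha$ vanish for $t>\kappa$, and use the notation of Section~\ref{sec:blocks}.
We can choose $p>1$, $K$ and $\beta\in(0,1)$ such that
$p(\sup tf_\alpha+\delta\|f_\alpha\|_\infty)\le\beta$ for all $\alpha$.
For $n\in I_j$, we then have $p\,j\delta f_\alpha(x,t_n)\le\beta$.
Since $G_{n_j}\le j\delta G$, it follows that
\[
 pW_j\le\frac\beta{G_{n_j}}\sum_\alpha\sum_{n\in I_j}\chi^\alpha_n .
\]
By the Markov property and Proposition~\ref{prop:exp} with $M=n_j$, the variable $E[e^{pW_j}\mid\Fil_{n_{j-1}}]$ is bounded by a constant for all large $N$.
Therefore $\exp\sum_\alpha\Pi^\alpha_N(f_\alpha)$ is bounded in $L^p$ for large $N$.
Its expectation converges to that of the limit in \eqref{eq:joint}, which is given by \eqref{eq:campbell}.

Finally, suppose that $tf_\alpha>1$ on a set of positive measure for some $\alpha$.
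Then $E[e^{\Pi_*(f_\alpha^+)}]=\infty$ by \eqref{eq:campbell}.
The variable $\Pi_*^\alpha(f_\alpha^+)$ is independent of $\Pi_*^\alpha(f_\alpha^-)$ and of the other pairs, so the limit in \eqref{eq:joint} has an infinite exponential moment.
Fatou's lemma gives the divergence.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exp}]
Condition (A1) follows from $G_n\to\infty$ and \eqref{eq:auto}.
Conditions (A2)--(A4) are given by Theorem~\ref{thm:gauss}.
Hence Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ET}]
If (a) holds, then Assumption~\ref{assum} is satisfied with $T_n\equiv0$, $\nu=\delta_0$ and $\Bad=\emptyset$.
Take $f_\alpha=\beta_\alpha\ind_{\{t\le1\}}$.
Then $\Pi_N^\alpha(f_\alpha)=\beta_\alpha L^\alpha_N/G_N$ and
$\int_0^1\beta_\alpha(1-t\beta_\alpha)^{-1}dt=-\log(1-\beta_\alpha)$.
Theorem~\ref{thm:general} gives (b) and the convergence of the generating function.

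Conversely, assume (b).
If $G_N$ were bounded, $L^\alpha_N/G_N$ would have a discrete limit, so $G_N\to\infty$.
By \eqref{eq:binom}, the third moments of $L^\alpha_N/G_N$ are bounded.
Hence (b) implies $G_N^{-2}E\binom{L^\alpha_N}2\to1$.
On the other hand, the sum \eqref{eq:binom} with $k=2$ omits all terms with $l_1,l_2>N/2$, so
\[
 E\binom{L^\alpha_N}2\le G_N^2-(G_N-G_{\lfloor N/2\rfloor})^2 .
\]
Thus $G_{\lfloor N/2\rfloor}/G_N\to1$, which proves (a).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:polymer}}

We follow the product decomposition of Cosco and Donadini~\cite{CD}.
Theorem~\ref{thm:exp} provides all the estimates that it requires.

\begin{proof}[Proof of Corollary~\ref{cor:polymer}]
Extend $\hat\beta$ by zero for $t>1$.
For $b\in\Test$ vanishing for $t>1$, let $Z_N[b]$ be the partition function with $b$ in place of $\hat\beta$.
Gaussian integration gives
\begin{equation}\label{eq:replica}
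 \EE\Bigl[\prod_{i=1}^hZ_N[b_i]\Bigr]=E\Bigl[\exp\sum_{i<i'}\Pi_N^{\{i,i'\}}(b_ib_{i'})\Bigr].
\end{equation}
By Theorem~\ref{thm:exp}, $\EE[Z_N^h]\to\exp(\binom h2\sigma^2)$, which is the convergence of moments.

Fix $K$.
For $1\le j\le K$, let $Z_{N,j}\coloneqq Z_N[\hat\beta\ind_{\{(j-1)/K<t\le j/K\}}]$, and let $\sigma_j^2=O(1/K)$ be the part of the integral $\sigma^2$ coming from this time interval.
The $Z_{N,j}$ are independent and have mean one, and $\EE[Z_{N,j}^h]\to\exp(\binom h2\sigma_j^2)$.
By \eqref{eq:replica} with $K+1$ walks and Theorem~\ref{thm:exp}, we also have $\EE[Z_N\prod_jZ_{N,j}]\to e^{\sigma^2}$.
Since $\EE[Z_N^2]$ and $\EE[\prod_jZ_{N,j}^2]$ have the same limit, $Z_N-\prod_jZ_{N,j}\to0$ in $L^2$.

The centered variables $\xi_j\coloneqq Z_{N,j}-1$ satisfy
\[
 \EE[\xi_j^2]\to e^{\sigma_j^2}-1,\qquad
 \EE[\xi_j^4]\to e^{6\sigma_j^2}-4e^{3\sigma_j^2}+6e^{\sigma_j^2}-3=O(K^{-2}).
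\]
We may therefore let $K=K_N\to\infty$ so slowly that the $L^2$ approximation remains valid, $\sum_j\EE[\xi_j^2]\to\sigma^2$, and $\sum_j\EE[\xi_j^4]\to0$.
Lyapunov's theorem gives $\sum_j\xi_j\dto\sigma\mathcal N$, while $\sum_j\xi_j^2\to\sigma^2$ and $\max_j|\xi_j|\to0$ in probability.
By Taylor expansion, $\sum_j\log(1+\xi_j)\dto\sigma\mathcal N-\sigma^2/2$, and the result follows.
\end{proof}

\subsection{Examples}

\begin{exm}[Classical normalizations]\label{exm:classical}
Suppose that $S$ is an irreducible centered walk on $\ZN^2$ with covariance matrix $\Gamma$, as in~\cite{NN}.
Take $T_n(x)=(n\Gamma)^{-1/2}x$ and $\Bad=\emptyset$.
The local central limit theorem gives (A3), see \cite[Proposition~3.1]{NN}, and also $G_n\sim\tilde C^{-1}\log n$ with the constant $\tilde C$ of that paper.
Chebyshev's inequality gives (A4).
Since $G_n/G_N-\log n/\log N\to0$ uniformly in $n\le N^\kappa$ for each $\kappa$, Theorem~\ref{thm:general} recovers the main theorems of~\cite{NN} and extends them to $h$ walks.

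Theorem~\ref{thm:general} also applies on $\ZN$.
Let $S$ be a symmetric walk such that $S_n/a_n$ converges to the standard Cauchy law and $\sum_n1/a_n=\infty$.
By Gnedenko's local limit theorem and the regular variation of $a_n$, Assumption~\ref{assum} holds with $T_n(x)=x/a_n$, $\Bad=\emptyset$ and $\nu(dx)=\frac2\pi(1+x^2)^{-2}dx$.
\end{exm}

\begin{exm}[Walks without moments]\label{exm:heavy}
The following construction is in the spirit of Shepp~\cite{Sh}.
For $R\in\NN$, let $\mu_R$ be the uniform law on $\{(\pm R,0),(0,\pm R)\}$.
Start with $a_1=1/4$ and $R_1=1$.
Given $(a_l,R_l)_{l\le k}$, the jump law
\[
 \Bigl(1-\sum_{l\le k}a_l\Bigr)\mu_1+\sum_{l\le k}a_l\mu_{R_l}
\]
has finite range, so we can choose $N_k$ such that $G_{N_k}\ge k$ for this law.
Then choose $0<a_{k+1}\le\min\{a_k/2,N_k^{-2}\}$ and $R_{k+1}\ge\exp(1/a_{k+1})$.
Let $S$ have the limiting jump law.
One of its jumps can be coupled with a jump of the $k$-th law so that they differ with probability at most $2N_k^{-2}$.
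Hence $G_{N_k}\ge k-4$ for $S$, and Theorems~\ref{thm:main}--\ref{thm:gauss} apply.
Yet $E[\log(1+|S_1|)]=\infty$.
\end{exm}

\end{document}
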